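# Controllability of P-time event graphs with uncertain durations is decidable, in polynomial time for strongly connected nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** P-time event graphs describe cyclic processes whose operations are subject to time windows. Consistency guarantees an infinite run without violations only if every duration can be chosen freely. We study the case in which some durations are set by the plant and become known only when the operations end. We prove that the existence of a real-time controller that avoids violations forever is decidable. With the initial marking in unary, the algorithm is strongly polynomial when every place with a deadline lies on a circuit, in particular for strongly connected nets, and pseudo-polynomial otherwise. If a controller exists, the algorithm returns one made of a max-plus linear timetable and a min-plus linear feedback. It minimizes the worst-case times of all firings simultaneously, and thus maximizes the guaranteed throughput. If synchronizations can also be uncontrollable, the problem becomes PSPACE-hard.

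## 1. Introduction

A wafer left too long in a process chamber is lost, and so is a board left too long in a chemical bath. Cyclic plants with such requirements are commonly represented by P-time event graphs (P-TEGs), in which every token must leave its place within a prescribed window (Khansa et al., 1996). A P-TEG is consistent if some infinite trajectory respects all windows.

Consistency does not tell us whether the plant can be operated. Some windows describe the variability of a processing time, which the operator cannot choose and discovers only when the operation ends. The question is then the following: is there a controller that, using only what it has observed so far, respects all windows forever, whatever the processing times are? If so, what throughput can it guarantee?

Without uncertainty, the problem is well understood. Consistency was characterized by Lee and Park (2005) and Munier Kordon (2011). Zorzenon and Raisch (2023, 2025) obtained strongly polynomial tests, also for prescribed initial conditions, by means of $\mathbb N$-periodic graphs. Controllers for plants with known durations were designed by Katz (2007) and Maia et al. (2011), among others.

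Bounded variations of processing times have been analyzed for cluster tools (Kim and Lee, 2008; Pan et al., 2015). Timed games (Maler et al., 1995) cover arbitrary controllers, but need a bounded net and exponential time. For a *finite* set of events, our question is the dynamic controllability of simple temporal networks with uncertainty (Vidal and Fargier, 1999; Morris et al., 2001), which can be decided in cubic time (Morris, 2014). This does not settle the cyclic case: even without uncertainty, every finite horizon may be feasible while the infinite one is not. Busatto-Gaston et al. (2019) treat the infinite repetition of a cycle of a timed automaton under perturbations, but there the order of the events is given. To the best of our knowledge, decidability for P-TEGs was open.

In this paper, we decide the problem for all P-TEGs and construct an optimal controller (Theorem 16). Section 2 formulates the problem on $\mathbb N$-periodic graphs and reduces it to a consistency problem, provided that the variables can be eliminated in a suitable order. This part adapts three ideas from finite networks: the reductions of Morris et al. (2001), the late execution strategies of Cairo and Rizzi (2017), and variable elimination (Zhang, 2021). In an infinite graph there is no last variable from which to start, and the right order is not known beforehand. Section 3 shows that a periodic order suffices and gives an algorithm to find it. Section 4 applies the results to P-TEGs and proves the hardness result.

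**Notation.** We write $\mathbb N=\{1,2,\dots\}$, $[\![a,b]\!]=\{a,a+1,\dots,b\}$, $\mathbb Q_{\max}=\mathbb Q\cup\{-\infty\}$ and $\mathbb R_{\max}=\mathbb R\cup\{-\infty\}$. The max-plus sum, product and Kleene star of matrices are denoted by $\oplus$, $\otimes$ and $^*$ (Baccelli et al., 1992). For real numbers, $\alpha\equiv_t\beta$ means that $\alpha=\beta$ or that both exceed $t$. This equivalence relation is preserved by $\min$, by $\max$, and by adding a nonnegative constant.

## 2. Controllability of uncertain $\mathbb N$-periodic graphs

We begin by adding uncertain durations to $\mathbb N$-periodic graphs.

**Definition 1 (Uncertain $\mathbb N$-periodic graph).** The data are:

- matrices $M_{-1},M_0,M_{+1}\in\mathbb Q_{\max}^{n\times n}$ with $(M_{+1})_{ii}\ge0$ for all $i$;
- a set $U_0\subseteq[\![1,n]\!]$ and, for each $i\in U_0$, an index $a(i)\ne i$ and rationals $0<\tau_i^-<\tau_i^+$ such that $(M_0)_{i,a(i)}\ge\tau_i^-$ and $(M_0)_{a(i),i}\ge-\tau_i^+$;
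- initial bounds $\rho_i\in\mathbb Q$ and $d_i\in\mathbb Q\cup\{+\infty\}$ for all $i$.

The node set is $V=[\![1,n]\!]\times\mathbb N$, and $k$ is the *shift* of node $(i,k)$. The weights are $w((j,k),(i,k+s))=(M_s)_{ij}$ for $|s|\le1$, and $-\infty$ otherwise. Arcs are the pairs of finite weight.

The *uncertain nodes* form the set $U=U_0\times\mathbb N$. For $e=(i,k)\in U$, let $a(e)=(a(i),k)$, $\tau_e^\pm=\tau_i^\pm$ and $\Delta_e=\tau_e^+-\tau_e^-$. For $v\notin U$, let $\Delta_v=0$. Finally, let $\rho_{(i,k)}=\rho_i$, $d_{(i,1)}=d_i$, and $d_{(i,k)}=+\infty$ for $k\ge2$. ◇

Nodes represent events. An uncertain node $e$ is the end of an operation started by $a(e)$. A *scenario* is a vector of durations $\omega\in\Omega=\prod_{e\in U}[\tau_e^-,\tau_e^+]$. It is *maximal on* a set $T\subseteq V$ if $\omega_e=\tau_e^+$ for all $e\in T\cap U$.

**Definition 2 (Controller).** A controller is a map $x:\Omega\to\mathbb R^V$ such that

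$$x_e(\omega)=x_{a(e)}(\omega)+\omega_e\qquad\text{for all } e\in U,\tag{1}$$

and such that, for all $\omega,\omega'\in\Omega$ and $t\in\mathbb R$,

$$\big(\forall e\in U:\ x_e(\omega)\equiv_t x_{a(e)}(\omega)+\omega'_e\big)\ \Rightarrow\ \big(\forall v\in V:\ x_v(\omega)\equiv_t x_v(\omega')\big).\tag{2}$$

It is *safe* if, in every scenario and for all $u,v\in V$,

$$x_v\ge x_u+w(u,v),\qquad \rho_v\le x_v\le d_v.$$

The graph is *controllable* if it has a safe controller. ◇

Condition (2) is causality. Its premise says that the observations made under $\omega$ up to time $t$ are compatible with $\omega'$. Its conclusion says that the two runs agree up to time $t$. A controller can have unlimited memory and can react instantaneously. We consider the following problem.

$\mathbb N$-PERIODIC CONTROLLABILITY
**Instance:** An uncertain $\mathbb N$-periodic graph.
**Question:** Is it controllable?

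**Example 3.** Write $x_i(k)$ for $x_{(i,k)}$. Two machines work in series. Events 1 and 2 are the start and end of an operation on the first machine, and events 3 and 4 those on the second:

$$x_2(k)=x_1(k)+\omega_2(k),\quad \omega_2(k)\in[1,2],\qquad x_4(k)=x_3(k)+\omega_4(k),\quad \omega_4(k)\in[3,5].$$

For parameters $\alpha,\beta\ge0$, we require

$$x_1(k+1)\ge x_2(k),\qquad 0\le x_3(k)-x_2(k)\le\alpha,\qquad 0\le x_3(k+1)-x_4(k)\le\beta,$$

with $\rho_i=0$ and $d_i=+\infty$. Any scenario known in advance can be scheduled, with $x_2(k+1)=x_3(k+1)=x_4(k)$. However, the graph is controllable if and only if $\beta\ge2$ or $\alpha+\beta\ge3$.

For sufficiency, start with $x_1(1)=0$ and $x_3(1)=x_2(1)$, and let $x_3(k+1)=\max\{x_2(k+1),x_4(k)\}$. Take $x_1(k+1)=x_4(k)$ in the first case and $x_1(k+1)=x_3(k)+1+\beta$ in the second.

Suppose both conditions fail. Durations $(\omega_4(1),\omega_2(2))=(5,1)$ force $x_1(2)\ge x_3(1)+4-\alpha>t$, where $t=x_3(1)+1+\beta$. Change these durations to $(3,2)$. By (2), $x_3(1)$ is unchanged and still $x_1(2)>t$. Then $x_3(2)>t+2=x_4(1)+\beta$, which is a violation. ◇

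### 2.1 Sound inequalities

In this subsection, fix a safe controller $x$. Let $y_e=x_{a(e)}+\tau_e^-$ for $e\in U$, and $y_v=x_v$ for $v\notin U$. Then

$$x_v-\Delta_v\le y_v\le x_v,$$

with equality on the left in scenarios that are maximal on $\{v\}$. We write $\bar x,\bar y$ for the values in the scenario $\bar\omega$ that is maximal on $V$.

If $\omega'$ differs from $\omega$ only in entry $e$, then (2) with $t=x_v(\omega)$ gives

$$x_v(\omega)<y_e(\omega)\ \Rightarrow\ x_v(\omega')=x_v(\omega).\tag{3}$$

In particular, $x_{a(e)}$ does not depend on $\omega_e$.

**Definition 4 (Free sets, sound triples).** Let $S\subseteq V$ and $t\in\mathbb R_{\max}$. A set $F\subseteq\Omega$ is *$(S,t)$-free* if the following holds: whenever $\omega\in F$, $\omega'$ differs from $\omega$ only in an entry $e\in S\cap U$, and $x_e(\omega),x_e(\omega')>t$, also $\omega'\in F$.

A triple $(u,v,\gamma)\in V\times V\times\mathbb R$ is *$S$-sound* if, for every $t\in\mathbb R_{\max}$, every $(S,t)$-free set $F$, and every real $\alpha$ with $\alpha+\gamma>t$,

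$$x_u-\Delta_u\ge\alpha\ \text{ on }F\quad\Rightarrow\quad x_v\ge\alpha+\gamma\ \text{ on }F.\qquad ◇$$

Soundness is preserved when $S$ is enlarged or $\gamma$ is decreased. Define

$$\hat w(u,v)=w(u,v)+\Delta_u.$$

For every arc $(u,v)$, the triple $(u,v,\hat w(u,v))$ is $\emptyset$-sound, because $x$ is safe.

**Lemma 5.**

(a) If $F$ is $(\{z\},t)$-free and $x_z\ge\alpha>t$ on $F$, then $y_z\ge\alpha$ on $F$.

(b) Let $(z,v,\gamma)$ be $S$-sound, with $z\notin S$ and $\gamma\le0$. If $F$ is $(S\cup\{z\},t)$-free, $x_z\ge\alpha$ on $F$, and $\alpha+\gamma>t$, then $x_v\ge\alpha+\gamma$ on $F$.

(c) If $(u,z,\beta)$ and $(z,v,\gamma)$ are $S$-sound, with $z\notin S$ and $\gamma\le0$, then $(u,v,\beta+\gamma)$ is $(S\cup\{z\})$-sound. □

*Proof.* Statements (a) and (b) are immediate if $z\notin U$, so in proving them we assume $z\in U$.

(a) Suppose $y_z(\omega)<\alpha$ for some $\omega\in F$. Since $\alpha\le x_z(\omega)$, we can decrease $\omega_z$ until $x_z$ lies strictly between $\max\{y_z(\omega),t\}$ and $\alpha$. The new scenario belongs to $F$, a contradiction.

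(b) We have $\alpha>t$, so $y_z\ge\alpha$ on $F$ by (a). The set $F'=\{\omega\in F\mid\omega_z=\tau_z^+\}$ is $(S,t)$-free, as $z\notin S$. On $F'$ we have $x_z-\Delta_z=y_z\ge\alpha$, hence $x_v\ge\alpha+\gamma$.

Suppose that $x_v(\omega)<\alpha+\gamma$ for some $\omega\in F$. Then $x_v(\omega)<y_z(\omega)$. Raising $\omega_z$ to $\tau_z^+$ gives a scenario in $F'$ and, by (3), leaves $x_v$ unchanged. This is a contradiction.

(c) Let $F$ be $(S\cup\{z\},t)$-free, with $x_u-\Delta_u\ge\alpha$ on $F$ and $\alpha+\beta+\gamma>t$. Then $\alpha+\beta>t$, so $x_z\ge\alpha+\beta$ on $F$. Now apply (b). ■

**Lemma 6.** Let $(u,v,\gamma)$ be $S$-sound, with $u\notin S$ and $\gamma>0$. If $u\ne v$, then $\bar y_v\ge\bar y_u+\gamma$. If $u=v$, then $\gamma\le\Delta_u$. □

*Proof.* Let $t=\bar y_u$. Let $F$ consist of the scenarios $\omega$ that are maximal on $\{u\}$ and satisfy $\bar x_e\equiv_t\bar x_{a(e)}+\omega_e$ for all $e\in U$. Then $\bar\omega\in F$. By (2), $x_z\equiv_t\bar x_z$ on $F$ for every node $z$. Applying this to $z=u$ if $u\notin U$, and to $z=a(u)$ otherwise, we get $x_u-\Delta_u=t$ on $F$.

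The set $F$ is $(V\setminus\{u\},t)$-free. Indeed, let $\omega'$ differ from $\omega\in F$ only in an entry $e\ne u$, with $x_e(\omega),x_e(\omega')>t$. Then

$$\bar x_e\equiv_t x_e(\omega),\qquad \bar x_{a(e)}+\omega'_e\equiv_t x_{a(e)}(\omega)+\omega'_e=x_e(\omega').$$

Thus both left-hand sides exceed $t$, and $\omega'\in F$.

Soundness now gives $x_v\ge t+\gamma$ on $F$. If $v=u$, this reads $\Delta_u\ge\gamma$. Otherwise, Lemma 5(a) gives $\bar y_v\ge t+\gamma$. ■

### 2.2 Elimination schemes

The *static graph* has node set $[\![1,n]\!]$ and, for each finite entry $(M_s)_{ij}$, an arc from $j$ to $i$ of that weight. A *component* is a set $C=K\times\mathbb N$, where $K$ is a strongly connected component of the static graph. It is *uncertain* if it meets $U$. Note that $e$ and $a(e)$ always belong to the same component.

**Definition 7 (Elimination scheme).** An elimination scheme of an uncertain component $C$ consists of a total order $\prec$ on $C$, in which every node has finitely many predecessors, and a function $D:C\times C\to\mathbb R_{\max}$. Writing $S(u,v)=\{z\in C\mid u\prec z,\ v\prec z\}$, we require for all $u,v\in C$:

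- (E1) $D(u,v)\ge\hat w(u,v)$;
- (E2) $D(u,v)\ge D(u,z)+D(z,v)$ for all $z\in S(u,v)$;
- (E3) $D(u,v)\le0$ if $v\prec u$;
- (E4) $D(u,u)\le\Delta_u$;
- (E5) if $D(u,v)$ is finite, then $(u,v,D(u,v))$ is $S(u,v)$-sound for every safe controller. ◇

Events are not required to occur in the order $\prec$. Given a scheme for each uncertain component, consider the following inequalities in real variables $Q_v,P_v$, $v\in V$:

- (T1) $\rho_v\le Q_v\le P_v\le d_v-\Delta_v$;
- (T2) $Q_v\ge Q_u+D(u,v)$ if $v\prec u$;
- (T3) $P_v\ge P_u+D(u,v)$ if $u\prec v$;
- (T4) $Q_v\ge P_u+\hat w(u,v)$ unless $u$ and $v$ lie in the same uncertain component.

These are ordinary difference constraints, with no uncertainty left in them.

**Proposition 8.** Suppose that an elimination scheme is given for each uncertain component.

(a) Every real solution of (T1)–(T4) defines a safe controller with $x_v\le P_v+\Delta_v$ in all scenarios. Outside the uncertain components, it is $x_v=P_v$. Inside them, it is given by (1) and

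$$x_v=\min\Big\{P_v,\ \min_{z\prec v}\big(x_z-D(v,z)\big)\Big\}\qquad(v\notin U).\tag{4}$$

(b) For every safe controller, (T1)–(T4) has a real solution with $P_v+\Delta_v\le\bar x_v$ for all $v$. □

*Proof.* (a) Fix a scenario and an uncertain component. By recursion along $\prec$, let $\eta_v$ be the right-hand side of (4), also for $v\in U$. Set $x_v=\eta_v$ if $v\notin U$, and $x_v=\eta_v+\omega_v-\tau_v^-$ if $v\in U$. Thus $x_v-\Delta_v\le\eta_v\le x_v$.

We prove by induction on $v$ that

1. $Q_v\le\eta_v\le P_v$;
2. $\eta_v\ge x_u-\Delta_u+D(u,v)$ for all $u\prec v$;
3. $x_z\ge x_u-\Delta_u+D(u,z)$ for all $u,z\preceq v$.

Terms with $D(v,z)=-\infty$ play no role in (4) and are ignored. For $z\prec v$, (T2) gives $x_z-D(v,z)\ge Q_z-D(v,z)\ge Q_v$. Together with (T1), this proves claim 1.

For claim 2, we bound each term of the minimum. By (T3),

$$P_v\ge P_u+D(u,v)\ge x_u-\Delta_u+D(u,v).$$

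For $z\prec v$, the induction hypothesis and (E2) give

$$x_z-D(v,z)\ge x_u-\Delta_u+D(u,z)-D(v,z)\ge x_u-\Delta_u+D(u,v).$$

Claim 3 has three new cases. The case $u\prec z=v$ follows from claim 2. The case $z\prec u=v$ follows from $x_v-\Delta_v\le\eta_v\le x_z-D(v,z)$. The case $u=z=v$ is (E4).

By claim 3 and (E1), all arcs inside uncertain components are respected. Moreover, $Q_v\le x_v\le P_v+\Delta_v$ for all $v\in V$. Hence (T4) takes care of the other arcs, and (T1) of the bounds $\rho_v,d_v$.

To verify (1), let $e\in U$ and $a=a(e)$. Since $D(a,e)\ge\tau_e^-+\Delta_a>0$, (E3) forces $a\prec e$. Claim 2 gives $\eta_e\ge x_a+\tau_e^-$. Since $D(e,a)\ge-\tau_e^++\Delta_e=-\tau_e^-$, the definition of $\eta_e$ gives the opposite inequality. Therefore $x_e=x_a+\omega_e$.

Finally, assume the premise of (2). We show $x_v(\omega)\equiv_t x_v(\omega')$ by induction along $\prec$. For $v\notin U$, this follows from (4), because $-D(v,z)\ge0$. For $e\in U$, we have

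$$x_e(\omega)\equiv_t x_{a(e)}(\omega)+\omega'_e\equiv_t x_{a(e)}(\omega')+\omega'_e=x_e(\omega').$$

Outside the uncertain components, $x_v$ is constant. Thus $x$ is a controller.

(b) Number the components $C_1,C_2,\dots$ so that no arc leads to a component of smaller index. Let $G_h$ be the set of scenarios that are maximal on $C_1\cup\dots\cup C_{h-1}$. For $v\in C_h$, let $F_v$ consist of the scenarios in $G_h$ that are maximal on $\{z\in C_h\mid z\preceq v\}$. If $C_h$ is not uncertain, let $F_v=G_h$. Define

$$Q_v=\inf_{G_h}y_v,\qquad P_v=\inf_{F_v}y_v.$$

We use Definition 4 and Lemma 5 with $t=-\infty$. The set $G_h$ is $(C_h,-\infty)$-free.

(T1): Lemma 5(a) gives $Q_v\ge\rho_v$. From $\bar\omega\in F_v\subseteq G_h$ we get $Q_v\le P_v\le\bar x_v-\Delta_v\le d_v-\Delta_v$. In particular, all values are real.

(T2): let $v\prec u$ in $C_h$, with $D(u,v)$ finite. On $G_h$ we have $x_u\ge Q_u$. By (E3), (E5) and Lemma 5(b), $x_v\ge Q_u+D(u,v)$ on $G_h$. By Lemma 5(a), the same bound holds for $y_v$.

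(T3): let $u\prec v$, with $D(u,v)$ finite. The set $F_u$ is $(S(u,v)\cup\{v\},-\infty)$-free, and $x_u-\Delta_u=y_u\ge P_u$ on it. By (E5) and Lemma 5(a), $y_v\ge P_u+D(u,v)$ on $F_u$, which contains $F_v$.

(T4): for an arc $(u,v)$ as in (T4), with $v\in C_h$, we have $G_h\subseteq F_u$. So $x_v\ge y_u+\Delta_u+w(u,v)\ge P_u+\hat w(u,v)$ on $G_h$. Apply Lemma 5(a) once more. ■

Formula (4) is easy to implement. Event $v$ is scheduled at time $P_v$. Each event $z\prec v$ with finite $D(v,z)$ starts a timer of length $-D(v,z)\ge0$, and $v$ is brought forward if one of these timers expires first.

## 3. Periodic elimination

We now construct elimination schemes with a finite description.

### 3.1 The span

An integer $H\ge1$ is a *span* if, for every safe controller and every uncertain component $K\times\mathbb N$,

$$\bar y_{(j,k+H)}>\bar y_{(i,k)}\qquad\text{for all } i,j\in K,\ k\in\mathbb N.$$

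If $U=\emptyset$, then $H=1$ is a span. Otherwise, let $W$ be the largest absolute value of a finite entry of $M_{-1},M_0,M_{+1}$, and let $\delta=\min_{e\in U}\Delta_e$.

**Lemma 9.** The number $2n+\lceil2nW/\delta\rceil$ is a span. If, for each uncertain component $K\times\mathbb N$, the static arcs of nonnegative weight strongly connect $K$, then $2n$ is a span. □

*Proof.* Each $\bar x_{(i,k)}$ is nondecreasing in $k$, since $(M_{+1})_{ii}\ge0$. Thus a static arc from $i$ to $j$ of weight $\gamma$ implies $\bar x_{(j,k+1)}\ge\bar x_{(i,k)}+\gamma$, whichever matrix it comes from.

Take $c\in K\cap U_0$. The triple $((c,k),(c,k+1),\delta)$ is $\emptyset$-sound, so $\bar x_{(c,k+1)}\ge\bar x_{(c,k)}+\delta$ by Lemma 6. Going from $i$ to $c$, using this inequality $m$ times, and going on to $j$, we obtain

$$\bar x_{(j,k+2n-2+m)}\ge\bar x_{(i,k)}-2(n-1)W+m\delta\qquad(i,j\in K).$$

The right-hand side exceeds $\bar x_{(i,k)}$ for $m=\lceil2nW/\delta\rceil$. Under the additional hypothesis, the term containing $W$ can be dropped and $m=1$ suffices. To conclude, note that $\bar x_{(i,k)}\ge\bar y_{(i,k)}$, and that $\bar y_{(j,k')}\ge\bar x_{(j',k')}$ for $j'=j$ or $j'=a(j)\in K$. ■

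### 3.2 Testing a periodic order

Fix a span $H$ and an uncertain component $C=K\times\mathbb N$. Extend $\hat w$ to $K\times\mathbb Z$ by periodicity.

A *periodic order* is specified by integers $r_i\in[\![1-H,0]\!]$, $i\in K$, and a total order on $K$. The *stage* of $(i,k)$ is $k+r_i$. The order $\prec$ sorts $K\times\mathbb Z$ by stage and breaks ties by the order on $K$. Every node of positive stage belongs to $C$, and every arc changes the stage by at most $H$.

The *type* of a pair $((i,k),(j,k+s))$ is $(i,j,s)$. The type of $(u,v)$ is *forward* if $u\prec v$, and *backward* if $v\prec u$. A real number $\gamma$ is *valid* for a type if $(u,v,\gamma)$ is $S(u,v)$-sound for every safe controller and every pair $(u,v)\in C\times C$ of that type in which at least one node has positive stage.

Finite values of $\hat w$ are valid, and so is any number smaller than a valid one. We also have the following rule.

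**(R)** Let $u,v\prec z$. If $\beta$ is valid for the type of $(u,z)$ and $\gamma\le0$ is valid for the type of $(z,v)$, then $\beta+\gamma$ is valid for the type of $(u,v)$.

Indeed, if $u$ or $v$ has positive stage, then so has $z$, and $z\in C$. The set $S=S(u,z)=S(z,v)$ satisfies $z\notin S$ and $S\cup\{z\}\subseteq S(u,v)$, so Lemma 5(c) applies.

A positive valid number for a backward type shows that the order is unsuitable. Applying (R) until such a number appears could take a number of steps that depends on the size of the weights. The next lemma avoids this.

**Lemma 10.** Given a periodic order, $O(n^5H^3)$ operations suffice to find one of the following:

(i) a function $D$ of the type, with valid finite values, that satisfies (E1)–(E3) on $K\times\mathbb Z$ and equals $-\infty$ on pairs whose stages differ by more than $H$;

(ii) a backward type for which some positive number is valid. □

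*Proof.* Let $D_0=-\infty$ and

$$D_{m+1}(u,v)=\max\Big\{\hat w(u,v),\ \max_{z\succ u,\,z\succ v}\big(D_m(u,z)+D_m(z,v)\big)\Big\}.\tag{5}$$

This sequence is nondecreasing, and its values depend only on the type. By induction, they are finite only if the stages differ by at most $H$. So at most $N=n^2(2H+1)$ types matter, each with at most $n(H+1)$ choices of $z$. We compute $D_1,\dots,D_{N+1}$ in $O(n^5H^3)$ operations.

By (R), all finite values are valid up to and including the first step at which a backward value becomes positive. If there is such a step, we have outcome (ii). If there is none and $D_{N+1}=D_N$, we have outcome (i). We show that the remaining case also leads to (ii).

Say that a type *grows* at step $m$ if its value in $D_m$ exceeds that in $D_{m-1}$. If a type grows at step $m\ge2$, its new value is a sum in (5), and one of the two summands grows at step $m-1$. Tracing back from step $N+1$, we find types $\pi_1,\dots,\pi_{N+1}$ such that $\pi_m$ grows at step $m$ and $\pi_{m-1}$ is a summand in its value. Let $\gamma_m=D_m(\pi_m)$. There are indices $p<q$ with $\pi_p=\pi_q$, and then $g=\gamma_q-\gamma_p>0$.

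In each sum of (5), the first summand is forward and the second is backward. At least one of $\pi_p,\dots,\pi_{q-1}$ is backward. Otherwise, tracing back from a pair $(u,v)$ of type $\pi_q$ would keep $u$ fixed and strictly increase the second node. We would reach a pair $(u,z)$ of the same type with $z\ne v$, which is impossible.

Keeping the other summand unchanged in each sum, rule (R) gives, for $p\le m<q$ and $\varepsilon\ge0$:

$(*)$ If $\gamma_m+\varepsilon$ is valid for $\pi_m$, and is nonpositive in case $\pi_m$ is backward, then $\gamma_{m+1}+\varepsilon$ is valid for $\pi_{m+1}$.

Let

$$\varepsilon_0=\min\{-\gamma_m\mid p\le m<q,\ \pi_m\text{ backward}\}\ge0,$$

and let $h$ be the least index attaining this minimum. For $0\le\varepsilon\le\varepsilon_0$, repeated use of $(*)$ shows that if $\gamma_p+\varepsilon$ is valid for $\pi_p$, then so is $\gamma_p+\varepsilon+g$. Start from $\varepsilon=0$ and recall that validity passes to smaller numbers. It follows that $\gamma_p+\varepsilon_0$ is valid, and then that $\gamma_p+\varepsilon_0+g$ is valid.

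By the minimality of $h$, there is $\varepsilon\in(\varepsilon_0,\varepsilon_0+g]$ such that $\gamma_m+\varepsilon\le0$ for all backward $\pi_m$ with $p\le m<h$. By $(*)$, the positive number $\gamma_h+\varepsilon$ is valid for the backward type $\pi_h$. The algorithm returns $\pi_h$. ■

### 3.3 The algorithm

Each failed test reveals a precedence between events that holds for all safe controllers. We use it to choose the next order.

**Proposition 11.** In $O(n^7H^4)$ operations, one can either establish that the graph is not controllable or compute an elimination scheme of $C$. In this scheme, $D(u,v)=-\infty$ if the shifts of $u$ and $v$ differ by $2H$ or more. Unless both shifts are smaller than $H$, the value $D(u,v)$ and the relative order of $u,v$ depend only on the type. □

*Proof.* *Periodic part.* We maintain integers $s_{ij}\le H$, for $i,j\in K$, such that every safe controller satisfies

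$$\bar y_{(j,k+s_{ij})}>\bar y_{(i,k)}\qquad\text{for all sufficiently large }k.\tag{6}$$

Initially, $s_{ij}=H$. Regard the $s_{ij}$ as the arc weights of a complete digraph on $K$, loops included, and repeat the following steps.

1. If some circuit has weight $s\le0$, stop: the graph is not controllable. Indeed, (6) would give $\bar y_{(i,k+s)}>\bar y_{(i,k)}$, whereas $\bar y_{(i,k)}$ is nondecreasing in $k$.

2. Let $r_i$ be the least weight of a possibly empty path starting at $i$. Any path can be closed by an arc of weight at most $H$, so $-H<r_i\le0$. Moreover, $r_i\le s_{ij}+r_j$. The arcs for which equality holds form an acyclic graph, and we order $K$ topologically with respect to it. The resulting periodic order satisfies $(i,k)\prec(j,k+s_{ij})$ for all $i,j,k$.

3. Apply Lemma 10. In case (i), leave the loop. In case (ii), let $(i,j,s)$ be the returned type and set $s_{ij}\leftarrow s$. By Lemma 6, (6) remains true. The value of $s_{ij}$ strictly decreases, because $(j,k+s)\prec(i,k)$.

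Whenever Step 1 is passed, all $s_{ij}$ exceed $-H$. Hence there are $O(n^2H)$ iterations, which cost $O(n^7H^4)$ in total.

*Initial part.* Let $I$ be the set of nodes of $C$ with nonpositive stage. Their shifts are smaller than $H$. The function $D$ satisfies (E5) except possibly on $I\times I$, where we now redefine both $D$ and the order. For $u,v\in I$, set

$$D(u,v)\leftarrow\max\Big\{\hat w(u,v),\ \max_{z\in C\setminus I}\big(D(u,z)+D(z,v)\big)\Big\}.$$

Let $J=I$. By Lemma 5(c), all finite values of $D$ on $J\times J$ give $(C\setminus J)$-sound triples. We preserve this property while emptying $J$.

Choose $z\in J$ with $D(z,v)\le0$ for all $v\in J\setminus\{z\}$. If a safe controller exists, then any $z\in J$ maximizing $\bar y_z$ qualifies, by Lemma 6. So, if no node qualifies, the graph is not controllable. Otherwise, remove $z$ from $J$, place it after all nodes remaining in $J$, and set

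$$D(u,v)\leftarrow\max\{D(u,v),\,D(u,z)+D(z,v)\}\qquad(u,v\in J).$$

The property is preserved, by Lemma 5(c). After $O(n^3H^3)$ operations, $J$ is empty, and (E1)–(E3) and (E5) hold on $C$.

It remains to check (E4), for the nodes of $I$ and for one node of positive stage for each $i\in K$. If a check fails, the graph is not controllable, by Lemma 6. Otherwise we have an elimination scheme, and the stated properties hold by construction. ■

To solve (T1)–(T4), we use the following result. Its matrix sequence goes back to Declerck (2011).

**Theorem 12** (Zorzenon and Raisch, 2025). Let $A_{-1},A_0,A_{+1}\in\mathbb R_{\max}^{\nu\times\nu}$, $\Pi_0=A_0^*$, and $\Pi_{h+1}=(A_0\oplus A_{-1}\otimes\Pi_h\otimes A_{+1})^*$. The system

$$\xi(\kappa)\ge A_{-1}\otimes\xi(\kappa+1),\qquad\xi(\kappa)\ge A_0\otimes\xi(\kappa),\qquad\xi(\kappa+1)\ge A_{+1}\otimes\xi(\kappa),\tag{7}$$

for $\kappa\in\mathbb N$, has a real solution if and only if $\Pi_{\nu^2+1}=\Pi_{\nu^2}$ and this matrix has no entry $+\infty$. This can be checked in $O(\nu^5)$ operations. □

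We can now state the main theorem on graphs.

**Theorem 13.** Given a span $H$, $\mathbb N$-PERIODIC CONTROLLABILITY can be solved in $O(n^7H^4+n^5H^5)$ arithmetic operations. If the answer is yes, the algorithm returns a finite description of a safe controller $x^\star$ such that, for every safe controller $x$,

$$\sup_{\omega\in\Omega}x_v^\star(\omega)\le x_v(\bar\omega)\qquad\text{for all }v\in V.\qquad □\tag{8}$$

*Proof.* Apply Proposition 11 to each uncertain component. Unless this already gives a negative answer, Proposition 8 reduces the problem to the solvability of (T1)–(T4). Leave aside the upper bounds $P_v\le d_v-\Delta_v$ for the moment.

Split the shifts into consecutive blocks of length $2H$. Let $\xi(\kappa)$ collect the variables $Q_v,P_v$ of block $\kappa$ and an auxiliary variable $o(\kappa)$. Its dimension is $\nu=4nH+1$. Express the bounds $Q_v\ge\rho_v$ by

$$o(1)\ge0,\qquad o(\kappa+1)\ge o(\kappa),\qquad Q_v\ge o(\kappa)+\rho_v\quad(v\text{ in block }\kappa).$$

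By Proposition 11, the system then consists of $o(1)\ge0$ and inequalities of the form (7), with a different matrix $A_0'$ in place of $A_0$ for $\kappa=1$.

If the test of Theorem 12 fails, the inequalities for $\kappa\ge2$ already have no real solution. Otherwise, let $\Pi=\Pi_{\nu^2}$. In the precedence graph of the system, $\Pi_h$ gives the supremal weights of the paths from a block $\kappa\ge2$ to itself that stay in blocks $\kappa,\dots,\kappa+h$. Therefore $\Pi$ gives those of the paths that avoid blocks below $\kappa$, and

$$\Pi'=(A_0'\oplus A_{-1}\otimes\Pi\otimes A_{+1})^*$$

gives those of all paths from block 1 to itself. If $\Pi'$ has an entry $+\infty$, there is no real solution.

Otherwise, let $\xi(1)$ be the column of $\Pi'$ corresponding to $o(1)$, and let

$$\xi(\kappa+1)=\Pi\otimes A_{+1}\otimes\xi(\kappa).\tag{9}$$

Splitting each path at its last visit to block $\kappa$ shows that these vectors contain the supremal weights of the paths starting at $o(1)$. They are real, as every variable is reachable from $o(1)$. Hence they form the least solution. The finite upper bounds in (T1) involve only $\xi(1)$, and they can be met if and only if the least solution meets them.

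In that case, let $x^\star$ be the controller that Proposition 8(a) associates with the least solution. Minimality and Proposition 8(b) give $x_v^\star(\omega)\le P_v+\Delta_v\le x_v(\bar\omega)$, which is (8). ■

**Example 14.** Take $\alpha=0$ and $\beta=2$ in Example 3, and order the nodes $(i,k)$ first by $k$ and then by $i$. Iteration (5) converges and (E4) holds. The finite backward values are:

| $u$ | $v$ | $D(u,v)$ |
|---|---|---|
| $(2,k)$ | $(1,k)$ | $-1$ |
| $(3,k)$ | $(2,k)$ | $0$ |
| $(4,k)$ | $(3,k)$ | $-3$ |
| $(1,k+1)$ | $(4,k)$ | $0$ |
| $(2,k+1)$ | $(4,k)$ | $-1$ |
| $(3,k+1)$ | $(4,k)$ | $-2$ |

The least timetable for the four events of shift $k$ is $6(k-1)+(0,1,2,5)$. Controller (4) simplifies to

$$x_1(1)=0,\qquad x_1(k+1)=\min\{6k,\ x_4(k)\},\qquad x_3(k)=x_2(k).$$

Thus the best guaranteed cycle time is 6. Always waiting for the second machine, as in Example 3, guarantees only 7. Fixing all durations at their maxima would suggest the value 5, which no controller can guarantee. ◇

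## 4. Control of P-time event graphs

### 4.1 P-time event graphs with uncertain places

**Definition 15.** A *P-TEG* is an ordinary Petri net with transitions $t_1,\dots,t_n$ in which each place $p$ has a single upstream and a single downstream transition. The place carries $m(p)\in\{0,1\}$ initial tokens and a window $[\tau_p^-,\tau_p^+]$ with nonnegative rational endpoints, where $\tau_p^+=+\infty$ is allowed.

Some places are declared *uncertain*. They are initially empty, are not self-loops, satisfy $0<\tau_p^-<\tau_p^+<+\infty$, and have pairwise distinct downstream transitions. ◇

As usual, a place with more initial tokens can be replaced by a chain of places. This takes polynomial time when the marking is written in unary.

Let $x_i(k)$ be the time of the $k$-th firing of $t_i$. For every place $p$ from $t_j$ to $t_i$ and every $k\in\mathbb N$, we require

$$\tau_p^-\le x_i(k+m(p))-x_j(k)\le\tau_p^+.\tag{10}$$

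For every transition, we require

$$x_i(k)\le x_i(k+1),\qquad\rho_i\le x_i(1)\le d_i.\tag{11}$$

The choice $\rho_i=0$, $d_i=+\infty$ gives loose initial conditions with time origin 0. Prescribed ages of the initial tokens (strict initial conditions) also translate into bounds of this form.

The plant chooses the sojourn time of each token in an uncertain place, and the downstream transition fires when that time has elapsed. The controller fires all other transitions, knowing only the past and present firings. The P-TEG is *controllable* if some controller, in the sense of Definition 2, enforces (10) and (11) in all scenarios. In particular, it must prevent tokens from overtaking each other in uncertain places.

P-TEG CONTROLLABILITY
**Instance:** A P-TEG with uncertain places and initial bounds.
**Question:** Is it controllable?

Without uncertain places, this is the consistency problem.

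### 4.2 Controllability and $\mathbb N$-periodic graphs

The *guaranteed cycle time* of $t_i$ under a controller is $\sup_\omega\limsup_{k\to\infty}x_i(k)/k$. Its reciprocal is the guaranteed throughput.

**Theorem 16.** P-TEG CONTROLLABILITY is decidable in pseudo-polynomial time. If every place with a finite upper bound lies on a directed circuit of the net, it is decidable in strongly polynomial time, with $O(n^{11})$ operations after reading the input.

For a controllable P-TEG, the same time bounds suffice to compute:

(a) a safe controller, given by the timetable (9) and the feedback (4), that minimizes $\sup_\omega x_i(k)$ over all safe controllers, simultaneously for all $i$ and $k$;

(b) the least guaranteed cycle time of every transition. These numbers are rational, and the controller in (a) attains all of them. □

*Proof.* Let $M_{-1},M_0,M_{+1}$ be the least matrices such that $(M_{+1})_{ii}\ge0$ for all $i$ and, for each place $p$ from $t_j$ to $t_i$,

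$$(M_{m(p)})_{ij}\ge\tau_p^-,\qquad(M_{-m(p)})_{ji}\ge-\tau_p^+.$$

If $p$ is uncertain, put $i\in U_0$, $a(i)=j$ and $\tau_i^\pm=\tau_p^\pm$. The safe controllers of this graph are exactly those enforcing (10) and (11). Theorem 13 and the first span of Lemma 9 give the pseudo-polynomial bound and statement (a).

A static arc of negative weight is the reverse of a place with a finite upper bound. If that place lies on a circuit, the rest of the circuit joins the same nodes, in the same direction, by arcs of nonnegative weight. So the circuit hypothesis makes $2n$ a span, and Theorem 13 needs $O(n^{11})$ operations. Weights are only added, subtracted and compared. Every computed weight is therefore an integer combination of the data with coefficients of polynomial bit length, and the algorithm is strongly polynomial.

For (b), applying the last inequality in the proof of Theorem 13 to $x=x^\star$ shows that $\sup_\omega x_v^\star=x_v^\star(\bar\omega)=P_v+\Delta_v$. In particular, $P_{(i,k)}$ is nondecreasing in $k$.

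In a max-plus linear recurrence with real trajectory, such as (9), each entry of $\xi(\kappa)/\kappa$ converges. Its limit is the largest mean weight of a circuit from which that entry is reachable in the precedence graph of the matrix (Baccelli et al., 1992). These means are rational, and Karp's algorithm (1978) finds them in $O(\nu^3)$ operations. Dividing by the block length $2H$ gives $\lim_kP_{(i,k)}/k$. This is the guaranteed cycle time of $t_i$ under $x^\star$, and it is minimal by (8). ■

By (a), any sequence of due dates that some safe controller can guarantee is also guaranteed by $x^\star$.

### 4.3 Uncontrollable synchronizations

So far, the firing time of each uncontrollable transition has been determined by a single place. We now show that the polynomial bound depends on this, unless $\mathrm P=\mathrm{PSPACE}$.

Call a transition *autonomous* if its upstream places are initially empty, have windows $[\tau_p^-,+\infty)$, and it fires as soon as it is enabled. Its $k$-th firing time is then the maximum of $x_j(k)+\tau_p^-$ over its upstream places $p$, where $t_j$ is the upstream transition of $p$.

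**Proposition 17.** If autonomous transitions are allowed, controllability is PSPACE-hard. This holds even for strongly connected nets with two uncertain places and all window endpoints in $\{0,1,2,3,+\infty\}$. □

*Proof.* Consider a finite nonempty digraph with arcs labeled by 1 or 2. Deciding whether every word over $\{1,2\}$ labels some path is PSPACE-complete (Kao et al., 2009: universality of automata whose states are all initial and final). From such a digraph we build a net with loose initial conditions. We denote firing times by the names of the transitions.

The transition $r$ is controllable. Two uncertain places with window $[1,2]$ lead from $r$ to transitions $c_1$ and $c_2$. For each arc $\theta=(q,\sigma,q')$, from vertex $q$ to vertex $q'$ with label $\sigma$, there is a controllable transition $b_\theta$. The autonomous transitions are

$$g(k)=\max\{c_1(k),c_2(k)\},\qquad z_q(k)=\max\Big\{r(k)+2,\ \max_{\theta\text{ entering }q}b_\theta(k)\Big\},\qquad f(k)=\max_qz_q(k).$$

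The remaining places impose, for every $\theta=(q,\sigma,q')$,

$$0\le b_\theta(k)-c_\sigma(k)\le1,\qquad0\le b_\theta(k+1)-z_q(k)\le3,$$

as well as $r(k+1)=g(k)+1$ and $r(k+1)=f(k)$. This net is strongly connected.

Suppose that a word $\sigma_1\cdots\sigma_\ell$ labels no path. In round $k\le\ell$, give duration 2 to the place leading to $c_{\sigma_k}$ and duration 1 to the other. Then $r(k+1)=r(k)+3$.

If $z_{q'}(k)\ge r(k+1)$, some arc $\theta=(q,\sigma,q')$ has $b_\theta(k)\ge r(k)+3$. This forces $\sigma=\sigma_k$ and, if $k\ge2$, $z_q(k-1)\ge r(k)$. By induction, $\sigma_1\cdots\sigma_k$ labels a path ending in $q'$. Hence $f(\ell)<r(\ell+1)$, and no controller is safe.

Conversely, suppose that every word labels a path. Use the controller

$$r(1)=0,\qquad r(k+1)=g(k)+1,$$

$$b_\theta(1)=c_\sigma(1)+1,\qquad b_\theta(k+1)=\min\{c_\sigma(k+1)+1,\ z_q(k)+3\}.$$

It is causal, being built from minima, maxima and nonnegative delays. We have $r(k+1)-1\le z_q(k)\le r(k+1)$, so both windows upstream of $b_\theta$ are respected. All $k$-th firings lie in $[r(k),r(k+1)]$, so (11) holds.

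Finally, choose $\sigma_k$ with $c_{\sigma_k}(k)=g(k)$. By induction, $z_q(k)=r(k+1)$ whenever $\sigma_1\cdots\sigma_k$ labels a path ending in $q$. Such a $q$ always exists, so $f(k)=r(k+1)$. The controller is therefore safe. ■

## 5. Conclusions

We have shown that one can decide whether a P-TEG with uncertain durations can be operated forever without violating its time windows. Whenever it can, a max-plus linear timetable corrected by a min-plus linear feedback suffices. No causal controller has a better worst case for any firing.

Two questions remain open. When deadlines are placed on buffers that lie on no circuit, our bound is only pseudo-polynomial, and we do not know whether a polynomial algorithm exists. For nets with autonomous transitions, we have proved hardness but have not settled decidability when buffers are unbounded.

## References

Baccelli, F., Cohen, G., Olsder, G.J., and Quadrat, J.-P. (1992). *Synchronization and Linearity*. Wiley.

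Busatto-Gaston, D., Monmege, B., Reynier, P.-A., and Sankur, O. (2019). Robust controller synthesis in timed Büchi automata: a symbolic approach. In *Proc. CAV*.

Cairo, M. and Rizzi, R. (2017). Dynamic controllability made simple. In *Proc. TIME*.

Declerck, P. (2011). From extremal trajectories to token deaths in P-time event graphs. *IEEE Trans. Automatic Control*, 56.

Kao, J.-Y., Rampersad, N., and Shallit, J. (2009). On NFAs where all states are final, initial, or both. *Theoretical Computer Science*, 410. arXiv:0808.2417.

Karp, R.M. (1978). A characterization of the minimum cycle mean in a digraph. *Discrete Mathematics*, 23.

Katz, R.D. (2007). Max-plus (A,B)-invariant spaces and control of timed discrete-event systems. *IEEE Trans. Automatic Control*, 52.

Khansa, W., Denat, J.-P., and Collart-Dutilleul, S. (1996). P-time Petri nets for manufacturing systems. In *Proc. WODES*.

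Kim, J.-H. and Lee, T.-E. (2008). Schedulability analysis of time-constrained cluster tools with bounded time variation by an extended Petri net. *IEEE Trans. Automation Science and Engineering*, 5.

Lee, T.-E. and Park, S.-H. (2005). An extended event graph with negative places and tokens for time window constraints. *IEEE Trans. Automation Science and Engineering*, 2.

Maia, C.A., Andrade, C.R., and Hardouin, L. (2011). On the control of max-plus linear system subject to state restriction. *Automatica*, 47.

Maler, O., Pnueli, A., and Sifakis, J. (1995). On the synthesis of discrete controllers for timed systems. In *Proc. STACS*.

Morris, P. (2014). Dynamic controllability and dispatchability relationships. In *Proc. CPAIOR*.

Morris, P., Muscettola, N., and Vidal, T. (2001). Dynamic control of plans with temporal uncertainty. In *Proc. IJCAI*.

Munier Kordon, A. (2011). A graph-based analysis of the cyclic scheduling problem with time constraints: schedulability and periodicity of the earliest schedule. *Journal of Scheduling*, 14.

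Pan, C., Qiao, Y., Wu, N., and Zhou, M. (2015). A novel algorithm for wafer sojourn time analysis of single-arm cluster tools with wafer residency time constraints and activity time variation. *IEEE Trans. Systems, Man, and Cybernetics: Systems*, 45.

Vidal, T. and Fargier, H. (1999). Handling contingency in temporal constraint networks: from consistency to controllabilities. *Journal of Experimental and Theoretical Artificial Intelligence*, 11.

Zhang, Y. (2021). Bucket elimination algorithm for dynamic controllability checking of simple temporal networks with uncertainty. MIT report, hdl.handle.net/1721.1/130057.

Zorzenon, D. and Raisch, J. (2023). Consistency of P-time event graphs is decidable in polynomial time (extended version). arXiv:2312.10764.

Zorzenon, D. and Raisch, J. (2025). Infinite precedence graphs for consistency verification in P-time event graphs. arXiv:2504.05056.
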